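\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sf}{\mathbb S}
\newcommand{\D}{\mathrm D}
\newcommand{\HH}{\mathrm H}
\newcommand{\hh}{\mathrm h}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\AVR}{AVR}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\title[A short proof of the Minkowski Inequality]{A short proof of the Minkowski Inequality on manifolds with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
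We give a short proof of the Extended Minkowski Inequality of Benatti, Fogagnolo and Mazzieri, for bounded smooth domains in complete manifolds with nonnegative Ricci curvature and Euclidean Volume Growth. It rests on one integral estimate for the $p$-capacitary potential, obtained by testing a Bochner inequality against an explicit function. No monotonicity formula or weak flow is needed, and nothing has to be known about the critical set of the potential or its pointwise decay. The equality case is recovered by a first variation argument.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statements of the main results}
The classical Minkowski Inequality \cite{Min} asserts that balls have the least total mean curvature among convex bodies of $\R^n$, $n\geq3$, with a given boundary area. Much work has gone into weakening the convexity hypothesis. The Inverse Mean Curvature Flow handles starshaped mean-convex domains \cite{GL}, and its weak version \cite{HI} handles outward minimising ones, by an argument of Huisken (see \cite{FS}). Building on \cite{FMP}, Agostiniani, Fogagnolo and Mazzieri \cite{AFM22} used $p$-capacitary potentials to treat every bounded smooth domain $\Omega\subset\R^n$. Their inequality involves the absolute value of the mean curvature and the area of the \emph{strictly outward minimising hull} $\Omega^*$. In $\R^3$ the hull has recently been removed from the statement \cite{LL,FM26}, by methods tied to flat three-dimensional space.

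Benatti, Fogagnolo and Mazzieri \cite{BFM} carried the inequality of \cite{AFM22} over to complete connected manifolds $(M,g)$ with $\Ric\geq0$ and Euclidean Volume Growth, the latter meaning that
\[
\AVR(g)=\lim_{R\to+\infty}\frac{|B(o,R)|}{|\mathbb B^n|\,R^n}>0 .
\]
The purpose of this note is to give a simpler proof of their theorem. We write $\HH$ for the mean curvature of $\partial\Omega$ with respect to the outward normal, and $\HH_+=\max\{\HH,0\}$.

\begin{theorem}[Extended Minkowski Inequality]\label{thm:main}
Suppose that $(M,g)$ is complete, of dimension $n\geq3$, with $\Ric\geq0$ and $\AVR(g)>0$. Every bounded open set $\Omega\subset M$ with smooth boundary satisfies
\begin{equation}\label{eq:main}
\left(\frac{|\partial\Omega^*|}{|\Sf^{n-1}|}\right)^{\frac{n-2}{n-1}}\AVR(g)^{\frac1{n-1}}
\leq\frac1{|\Sf^{n-1}|}\int_{\partial\Omega}\frac{\HH_+}{n-1}\dd\sigma .
\end{equation}
\end{theorem}

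As $\HH_+\leq|\HH|$, this contains \cite[Theorem 1.1]{BFM}. We also recover the accompanying description of the equality case \cite[Theorem 1.2]{BFM}.

\begin{theorem}[Rigidity]\label{thm:rigidity}
In the setting of Theorem \ref{thm:main}, let $\Omega$ be nonempty and strictly outward minimising, with $\HH>0$. Then \eqref{eq:main} is an equality exactly when $(M\smallsetminus\Omega,g)$ is isometric to the truncated cone
\begin{equation}\label{eq:cone}
\Big([\rho_0,+\infty)\times\partial\Omega,\ \mathrm d\rho\otimes\mathrm d\rho+(\rho/\rho_0)^2g_{\partial\Omega}\Big),
\qquad \rho_0^{\,n-1}=\frac{|\partial\Omega|}{\AVR(g)\,|\Sf^{n-1}|}.
\end{equation}
\end{theorem}

We know of two earlier proofs of the inequality. The original one goes through monotonicity formulas along the level sets of the $p$-capacitary potential. Carrying these across critical values takes Sobolev regularity of the gradient and a delicate analysis near the critical set. Controlling them at infinity takes bounds for the $p$-Green's function and a Cheng--Yau-type gradient estimate. The conclusion then relies on a sharp Iso-$p$-capacitary Inequality and on the convergence theorem for $p$-capacities of \cite{FM22}. The second proof, by Benatti, Pluda and Pozzetta \cite{BPP}, uses monotonicity along the weak Inverse Mean Curvature Flow. They obtain it as a limit of the previous formulas by means of curvature varifolds, and they also relax the hypotheses of the rigidity statement.

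None of these results is used here. Our proof of Theorem \ref{thm:main} quotes only the Isoperimetric Inequality, the basic regularity of $p$-harmonic functions and the least area property of $\Omega^*$, all of which enter \cite{BFM} as well.

\subsection{Outline of the proof}
Let $u$ be the $p$-capacitary potential of $\Omega$ and let $r=u^{-(p-1)/(n-p)}$. On the cone \eqref{eq:cone} this is $\rho/\rho_0$. We compare the three quantities
\[
\int_{\{r<R\}}|\D r|^p\dd\mu,\qquad \int_{\{r<R\}}|\D r|^{p+1}\dd\mu,\qquad |\{r<R\}| .
\]
The first is an explicit multiple of the $p$-capacity of $\Omega$. The second is at most an explicit multiple of $\int_{\partial\Omega}\HH_+^p\dd\sigma$. The third is bounded above through the Isoperimetric Inequality. H\"older's inequality links the three, and \eqref{eq:main} follows on letting $R\to+\infty$ and then $p\to1^+$.

The use of $p$-capacitary potentials with $p\to1^+$ comes from \cite{FMP,AFM22}, and the idea of playing H\"older's inequality against isoperimetry on large sets comes from \cite{BFM}. The pointwise inequality in Lemma \ref{lem:sub} is a form of the Bochner computation in those papers, which for $p=2$ goes back to Colding \cite{Col}.

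The simplification has two sources. The main one is the test function \eqref{eq:test}. It vanishes near the critical set, and its derivative produces a positive term that absorbs the error caused by cutting off at infinity. Both difficulties of \cite{BFM} are thus dealt with in one step, from the finiteness of the capacity alone. The other is that we only ask constants to be sharp in the limit $p\to1^+$. A single elementary Sobolev inequality then replaces the Green's function theory, the Iso-$p$-capacitary Inequality and the convergence of capacities. In exchange, we do not obtain the monotonicity formulas or the sharp $L^p$-Minkowski Inequalities of \cite{BFM}.

\subsection{Summary}
Section \ref{sec:potential} constructs the potential and deals with the first and third quantities above. Section \ref{sec:estimate} bounds the second. Theorems \ref{thm:main} and \ref{thm:rigidity} are deduced in Section \ref{sec:consequences}.

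\section{The \texorpdfstring{$p$}{p}-capacitary potential under Euclidean Volume Growth}\label{sec:potential}

Throughout, $(M,g)$ and $\Omega\neq\varnothing$ are as in Theorem \ref{thm:main}. We fix $1<p<2$ and set
\begin{equation}\label{eq:exponents}
\gamma=\frac{p-1}{n-p}\in(0,1),\qquad q=\frac{p(n-1)}{n-p}=p(1+\gamma)=1+n\gamma,\qquad p^*=\frac{np}{n-p}.
\end{equation}

\subsection{Hulls, isoperimetry and a Sobolev inequality}
A bounded set $E$ of finite perimeter is \emph{strictly outward minimising} if $P(F)>P(E)$ whenever $F\supseteq E$ is bounded and $|F\smallsetminus E|>0$. The hull $\Omega^*$ is the set of least volume among those that have this property and contain $\Omega$, and $|\partial\Omega^*|$ is its perimeter. By \cite[Theorem 1.1]{FM22}, it exists and
\begin{equation}\label{eq:hull}
|\partial\Omega^*|=\min\{P(F): F\supseteq\Omega,\ F\text{ bounded}\}.
\end{equation}

Brendle's Isoperimetric Inequality \cite{Bre} states that every bounded set $E$ of finite perimeter satisfies
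\begin{equation}\label{eq:iso}
|E|^{\frac{n-1}n}\leq\kappa\,P(E),\qquad\text{where }\ \kappa=\frac1n\big(|\mathbb B^n|\AVR(g)\big)^{-\frac1n}.
\end{equation}
Equivalently, $\|v\|_{n/(n-1)}\leq\kappa\|\D v\|_1$ for all $v\in\Lip_c(M)$. We apply this to powers of $v$, a classical device that also underlies the limit of $p$-capacities in \cite{AFM22,FM22}.

\begin{lemma}[Sobolev Inequality]\label{lem:sobolev}
Let $K_p=q^q\kappa^{q-1}$, so that $K_p\to1$ as $p\to1^+$. For $v\in\Lip_c(M)$,
\begin{equation}\label{eq:sobolev}
\kappa^{-1}\|v\|_{p^*}^q\leq\int_M\big|\D|v|^q\big|\dd\mu\leq K_p\|\D v\|_p^q .
\end{equation}
\end{lemma}

\begin{proof}
Call $T$ the middle term. The first inequality is the functional form of \eqref{eq:iso} for $|v|^q$, because $qn/(n-1)=p^*$. Since also $(q-1)p/(p-1)=p^*$, H\"older's inequality gives
\[
T\leq q\|\D v\|_p\|v\|_{p^*}^{q-1}\leq q\|\D v\|_p(\kappa T)^{1-\frac1q},
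\]
which rearranges to the second.
\end{proof}

\subsection{The potential and its capacity}
By Lemma \ref{lem:sobolev}, the completion of $\Lip_c(M)$ in the norm $\|\D v\|_p$ is a uniformly convex space of functions contained in $L^{p^*}(M)$. Let $\mathcal K$ be the closure in this space of the convex set $\{v\in\Lip_c(M):v=1\text{ on }\Omega\}$. The \emph{$p$-capacitary potential} $u$ of $\Omega$ is the unique element of least norm in $\mathcal K$, and
\[
c=\int_M|\D u|^p\dd\mu>0
\]
is the \emph{$p$-capacity} of $\Omega$. As $\mathcal K$ is weakly closed, $G(u)\in\mathcal K$ for every Lipschitz function $G$ with $G(0)=0$ and $G(1)=1$. In particular $0\leq u\leq1$, by truncation. Moreover $u=1$ on $\Omega$, and $u$ is a weak solution of $\dive(|\D u|^{p-2}\D u)=0$ in $M\smallsetminus\overline\Omega$.

We need the following standard local facts about such a solution.
\begin{itemize}
\item It is of class $C^1$ on $M\smallsetminus\Omega$, up to the boundary \cite{DiB,Tol,Lie}.
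\item It is smooth, up to the boundary, near each point of $M\smallsetminus\Omega$ where $\D u\neq0$, by Schauder theory.
\item It is positive, by the Harnack inequality \cite{Ser}, since every component of $M\smallsetminus\overline\Omega$ reaches $\partial\Omega$.
\end{itemize}
We can therefore define $r=u^{-\gamma}\geq1$ on $M$.

\begin{proposition}[Capacity bounds]\label{prop:cap}
For every Borel function $\chi\geq0$ on $[0,1]$ and every $R>1$,
\begin{align}
\int_M\chi(u)|\D u|^p\dd\mu&=c\int_0^1\chi(t)\dd t,\label{eq:flux}\\
\int_{\{r<R\}}|\D r|^p\dd\mu&=\gamma^{p-1}c\,\frac{R^n-1}n,\label{eq:energy}\\
|\{r<R\}|&\leq(\kappa K_p)^{\frac n{n-1}}\,c^{\frac n{n-p}}R^n,\label{eq:volume}\\
|\partial\Omega^*|&\leq K_p\,c^{\frac{n-1}{n-p}}.\label{eq:area}
\end{align}
\end{proposition}

\begin{proof}
If $G\in C^1([0,1])$ and $G(0)=0$, then $u+\tau(G(u)-G(1)u)\in\mathcal K$ for all $\tau\in\R$. Differentiating the energy at $\tau=0$ gives \eqref{eq:flux} for $\chi=G'$. The two sides of \eqref{eq:flux} thus define the same measure on $[0,1]$, and the general case follows.

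Put $s=R^{-1/\gamma}$, so that $\{r<R\}=\{u>s\}$. By \eqref{eq:exponents} we have $|\D r|^p=\gamma^pu^{-q}|\D u|^p$ and
\begin{equation}\label{eq:J}
\int_s^1t^{-q}\dd t=\frac{R^n-1}{n\gamma},
\end{equation}
so \eqref{eq:energy} is a case of \eqref{eq:flux}.

The function $v=\min\{u/s,1\}\in\mathcal K$ equals $1$ on $\{u>s\}$, and $\|\D v\|_p^p=c\,s^{1-p}$ by \eqref{eq:flux}. The inequality between the outer terms of \eqref{eq:sobolev} extends to $\mathcal K$ by density. Hence
\[
|\{u>s\}|^{\frac{n-1}n}\leq\|v\|_{p^*}^q\leq\kappa K_p(c\,s^{1-p})^{\frac{n-1}{n-p}},
\]
which is \eqref{eq:volume}.

Finally, let $v\in\Lip_c(M)$ equal $1$ on $\Omega$. For $0<t<1$ the set $\{|v|^q>t\}$ is bounded and contains $\Omega$. By \eqref{eq:hull}, the coarea formula and \eqref{eq:sobolev},
\[
|\partial\Omega^*|\leq\int_0^1P(\{|v|^q>t\})\dd t\leq K_p\|\D v\|_p^q .
\]
Taking the infimum over $v$ gives \eqref{eq:area}.
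\end{proof}

\section{The Integral Estimate}\label{sec:estimate}

\subsection{Statement of the Integral Estimate}
The mean curvature enters the argument through the following result. It stands in for the monotonicity formulas of \cite{BFM}, of which it can be seen as an integrated and non sharp form.

\begin{theorem}[Integral Estimate]\label{thm:estimate}
For every $R>1$,
\begin{equation}\label{eq:estimate}
\int_{\{r<R\}}|\D r|^{p+1}\dd\mu\leq\frac{R^n-1}{n(n-p)}\int_{\partial\Omega}\HH_+^p\dd\sigma .
\end{equation}
\end{theorem}

\subsection{A subsolution of the linearised equation}
On $M\smallsetminus\Omega$ consider the continuous functions
\[
w=|\D u|,\qquad f=u^{-\gamma}w .
\]
All our computations take place in $U=\{x\in M\smallsetminus\Omega:w(x)>0\}$, where $u$ is smooth. There we set
\[
\nu=-\frac{\D u}w,\qquad Y=w^{p-1}\nu,\qquad A\xi=w^{p-2}\big(\xi+(p-2)\langle\xi,\nu\rangle\nu\big),\qquad Lv=\dive(A\D v).
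\]
The endomorphism $A$ is symmetric, and $0<A\leq w^{p-2}\mathrm{Id}$ because $1<p<2$. Let $\hh$ and $\HH=\dive\nu$ be the second fundamental form and the mean curvature of the level sets of $u$. Since $u\leq1$, on $U\cap\partial\Omega$ the field $\nu$ is the outward normal of $\Omega$, and the two meanings of $\HH$ agree.

The equation for $u$ reads $\dive Y=0$, that is,
\begin{equation}\label{eq:pde}
(p-1)\,\partial_\nu w=-\HH w .
\end{equation}
Since $A\D u=-(p-1)Y$, it follows that
\begin{equation}\label{eq:basic}
Lu=0,\qquad\langle A\D u,\D u\rangle=(p-1)w^p,\qquad\langle A\D u,\D w\rangle=\HH w^p .
\end{equation}

\begin{lemma}[Bochner inequality]\label{lem:sub}
We have $Lf\geq0$ in $U$, and $-\langle A\D f,\nu\rangle\leq\gamma^{1-p}\HH_+^p$ on $U\cap\partial\Omega$.
\end{lemma}

\begin{proof}
Let $\D^\top w=\D w-(\partial_\nu w)\nu$. From $\D w=-\D_\nu\D u$ we get $w\,\D_\nu\nu=\D^\top w$, and so $\D_\nu Y=A\D w$. Commuting derivatives and using $\dive Y=0$, we find
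\begin{align*}
Lw=\dive(\D_\nu Y)&=\tr(\D\nu\circ\D Y)+\Ric(\nu,Y)\\
&=w^{p-1}\Big(|\hh|^2+(p-1)\frac{|\D^\top w|^2}{w^2}+\Ric(\nu,\nu)\Big)\geq\frac{w^{p-1}\HH^2}{n-1}.
\end{align*}
The product rule, \eqref{eq:basic} and the identity $(p-1)(1+\gamma)=(n-1)\gamma$ now give
\begin{align*}
Lf&=u^{-\gamma}Lw-2\gamma u^{-\gamma-1}\HH w^p+(n-1)\gamma^2u^{-\gamma-2}w^{p+1}\\
&\geq\frac{u^{-\gamma}w^{p-1}}{n-1}\Big(\HH-(n-1)\gamma\frac wu\Big)^2\geq0 .
\end{align*}
On $U\cap\partial\Omega$ we have $u=1$, hence $\partial_\nu f=\partial_\nu w+\gamma w^2$. By \eqref{eq:pde} and Young's inequality,
\[
-\langle A\D f,\nu\rangle=-(p-1)w^{p-2}\partial_\nu f
=\gamma^{1-p}\big(\HH(\gamma w)^{p-1}-(p-1)(\gamma w)^p\big)\leq\gamma^{1-p}\HH_+^p .\qedhere
\]
\end{proof}

\subsection{Proof of the Integral Estimate}
Truncating with a function of the gradient is familiar from \cite{AFM22,BFM}. The truncation below is chosen convex enough to allow, at the same time, a Caccioppoli argument at infinity in the manner of Yau \cite{Yau}.

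\begin{proof}[Proof of Theorem \ref{thm:estimate}]
Let $s=R^{-1/\gamma}$, and define $\psi:[0,1]\to\R$ by
\[
\psi(0)=0,\qquad\psi'(t)=\frac{\max\{t,s\}^{-q}-1}q .
\]
Then $\psi'(1)=0$, while $-\psi''(t)$ equals $t^{-q-1}$ for $t>s$ and vanishes for $t<s$. With $N=\psi'(0)$, we have $0\leq\psi'\leq N$ and $0\leq\psi(t)\leq Nt$. An integration by parts shows that $\psi(1)=\int_s^1t^{-q}\dd t$.

Given $\eps>0$, let $\beta(t)=\int_0^t(1-\eps/\tau)_+\dd\tau$. This function vanishes on $[0,\eps]$ and satisfies
\[
0\leq\beta(t)\leq t,\qquad0\leq\beta'\leq1,\qquad\beta''(t)=\eps/t^2\quad\text{for }t>\eps .
\]
By completeness there is $\eta\in\Lip_c(M)$ with $0\leq\eta\leq1$, $\eta=1$ on $B(o,1/\eps)$ and $|\D\eta|\leq\eps$. Our test function is
\begin{equation}\label{eq:test}
\varphi=\eta^2\,\psi(u)\,\beta'(f)=\eta^2\,\psi(u)\Big(1-\frac\eps f\Big)_+ .
\end{equation}
It is Lipschitz, takes values in $[0,\psi(1)]$, and is supported in the compact subset $\{f\geq\eps\}\cap\operatorname{supp}\eta$ of $U$. The Divergence Theorem and Lemma \ref{lem:sub} give
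\begin{equation}\label{eq:green}
\int_U\langle A\D f,\D\varphi\rangle\dd\mu
\leq-\int_{U\cap\partial\Omega}\varphi\,\langle A\D f,\nu\rangle\dd\sigma
\leq\gamma^{1-p}\psi(1)\int_{\partial\Omega}\HH_+^p\dd\sigma .
\end{equation}
The integrand on the left vanishes almost everywhere on $\{f\leq\eps\}$. On $\{f>\eps\}$ it equals $I_1+I_2$, where
\begin{align*}
I_1&=\psi(u)\Big[\frac{\eps\,\eta^2}{f^2}\langle A\D f,\D f\rangle+2\eta\,\beta'(f)\langle A\D f,\D\eta\rangle\Big],\\
I_2&=-(p-1)\,\eta^2\psi'(u)\,\langle Y,\D(\beta(f))\rangle .
\end{align*}
Completing the square in $I_1$, and using $u\leq1$ and $\gamma<1$, we get
\[
I_1\geq-\psi(u)\frac{f^2}\eps\langle A\D\eta,\D\eta\rangle\geq-N\eps\,u^{1-2\gamma}w^p\geq-N\eps\,u^{-\gamma}w^p .
\]
We integrate $I_2$ by parts, using $\dive Y=0$ and $\langle Y,\D u\rangle=-w^p$. There is no boundary term, because $\psi'(1)=0$. Since $\beta(f)|Y|\leq u^{-\gamma}w^p$ and $p-1<1$,
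\begin{align*}
\int_{\{f>\eps\}}I_2\dd\mu&=(p-1)\int_U\beta(f)\Big[-\eta^2\psi''(u)\,w^p+2\eta\,\psi'(u)\langle Y,\D\eta\rangle\Big]\dd\mu\\
&\geq(p-1)\int_{U\cap\{u>s\}}\eta^2\beta(f)\,u^{-q-1}w^p\dd\mu-2N\eps\int_Uu^{-\gamma}w^p\dd\mu .
\end{align*}
By \eqref{eq:flux}, the integral of $u^{-\gamma}w^p$ over $U$ equals $c/(1-\gamma)$. Thus \eqref{eq:green} yields
\[
(p-1)\int_{U\cap\{u>s\}}\eta^2\beta(f)\,u^{-q-1}w^p\dd\mu
\leq\gamma^{1-p}\psi(1)\int_{\partial\Omega}\HH_+^p\dd\sigma+\frac{3Nc}{1-\gamma}\,\eps .
\]
As $\eps\to0^+$, the integrand on the left converges pointwise to
\[
u^{-q-1-\gamma}w^{p+1}=\gamma^{-p-1}|\D r|^{p+1}.
\]
Moreover $\D r=0$ almost everywhere outside $U$. Fatou's Lemma, together with \eqref{eq:J} and $p-1=(n-p)\gamma$, gives \eqref{eq:estimate}.
\end{proof}

\section{Geometric consequences of the Integral Estimate}\label{sec:consequences}

\subsection{Minkowski Inequality}

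\begin{proof}[Proof of Theorem \ref{thm:main}]
By H\"older's inequality,
\[
\bigg(\int_{\{r<R\}}|\D r|^p\dd\mu\bigg)^{p+1}\leq\bigg(\int_{\{r<R\}}|\D r|^{p+1}\dd\mu\bigg)^p\,|\{r<R\}| .
\]
Insert \eqref{eq:energy}, \eqref{eq:estimate} and \eqref{eq:volume}, divide by $R^{n(p+1)}$ and let $R\to+\infty$. The result is
\[
\gamma^{p^2-1}\,c^{\frac{p(n-p-1)}{n-p}}\leq n\,(\kappa K_p)^{\frac n{n-1}}\bigg(\frac1{n-p}\int_{\partial\Omega}\HH_+^p\dd\sigma\bigg)^p .
\]
The exponent of $c$ is positive, since $p<2\leq n-1$. By \eqref{eq:area}, the left hand side is therefore at least
\[
\gamma^{p^2-1}\big(|\partial\Omega^*|/K_p\big)^{\frac{p(n-p-1)}{n-1}} .
\]
Both $\gamma^{p^2-1}$ and $K_p$ tend to $1$ as $p\to1^+$, and we obtain
\[
|\partial\Omega^*|^{\frac{n-2}{n-1}}\leq n\,\kappa^{\frac n{n-1}}\int_{\partial\Omega}\frac{\HH_+}{n-1}\dd\sigma .
\]
Since $n\,\kappa^{n/(n-1)}=(|\Sf^{n-1}|\AVR(g))^{-1/(n-1)}$, this is \eqref{eq:main}.
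\end{proof}

\subsection{Rigidity statement}
We show that equality forces $\HH$ to be constant. We then appeal to the equality case of the Willmore-type Inequality \cite[Theorem 1.1]{AFM20}: in the setting of Theorem \ref{thm:main}, if
\begin{equation}\label{eq:willmore}
\int_{\partial\Omega}\Big|\frac\HH{n-1}\Big|^{n-1}\dd\sigma=\AVR(g)\,|\Sf^{n-1}|,
\end{equation}
then $(M\smallsetminus\Omega,g)$ is isometric to \eqref{eq:cone}. The first step below is akin to the Smooth Start Lemma of \cite{HI}. A first variation argument for the Euclidean equality case appears in \cite{GL}.

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
Here $|\partial\Omega^*|=|\partial\Omega|$. On the cone \eqref{eq:cone} we have $\HH=(n-1)/\rho_0$, which gives equality in \eqref{eq:main}. Conversely, assume equality. Fix a smooth function $\zeta\geq0$ on $\partial\Omega$. For $0\leq t\leq T$, with $T$ small, let $\Omega_t\supseteq\Omega$ be the domain bounded by the normal graph of $t\zeta$.

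\smallskip
\emph{Step 1: $|\partial\Omega_t^*|=|\partial\Omega_t|$ for small $t$.}
By \eqref{eq:hull} and the submodularity of the perimeter, $F_t=\Omega_t^*\cap\Omega_T^*$ has least perimeter among bounded sets containing $\Omega_t$. These sets lie in a fixed ball, and $P(F_t)\leq|\partial\Omega_t|\to|\partial\Omega|$ as $t\to0^+$. Since $\Omega$ is strictly outward minimising, compactness and lower semicontinuity give $|F_t\smallsetminus\Omega|\to0$.

As $\HH>0$, there is $\delta>0$ such that, for all small $t$, the signed distance $d_t$ from $\partial\Omega_t$ is smooth with $\Delta d_t>0$ on $\{0\leq d_t\leq2\delta\}$. Suppose that a point $x$ in the essential support of $F_t$ has $d_t(x)>\delta$, and put $m(\tau)=|F_t\cap B(x,\tau)|$. Comparing $F_t$ with $F_t\smallsetminus B(x,\tau)$ and using \eqref{eq:iso}, we get $m^{(n-1)/n}\leq2\kappa m'$ for almost every $\tau<\delta$. Hence $|F_t\smallsetminus\Omega|\geq m(\delta)\geq(\delta/(2n\kappa))^n$, which fails for small $t$. So $F_t\subseteq\{d_t\leq\delta\}$ up to a null set, and the Divergence Theorem gives
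\[
0\leq\int_{F_t\smallsetminus\Omega_t}\Delta d_t\dd\mu\leq P(F_t)-|\partial\Omega_t| .
\]

\smallskip
\emph{Step 2: $\HH$ is constant.}
By Step 1 and Theorem \ref{thm:main}, the function
\[
\mathcal Q(t)=|\partial\Omega_t|^{-\frac{n-2}{n-1}}\int_{\partial\Omega_t}\HH\dd\sigma
\]
satisfies $\mathcal Q(t)\geq\mathcal Q(0)$ for small $t\geq0$. Let $\overline\HH$ be the average of $\HH$ on $\partial\Omega$. The first variation formulas give
\begin{align*}
0\leq|\partial\Omega|^{\frac{n-2}{n-1}}\mathcal Q'(0)
&=\int_{\partial\Omega}\zeta\Big(\HH^2-|\hh|^2-\Ric(\nu,\nu)-\frac{n-2}{n-1}\,\overline\HH\,\HH\Big)\dd\sigma\\
&\leq\frac{n-2}{n-1}\int_{\partial\Omega}\zeta\,\HH\,(\HH-\overline\HH)\dd\sigma .
\end{align*}
Since $\zeta\geq0$ is arbitrary, $\HH\geq\overline\HH$ everywhere, and so $\HH\equiv\overline\HH$. Equality in \eqref{eq:main} now says that $\HH=(n-1)/\rho_0$. This implies \eqref{eq:willmore} and concludes the proof.
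\end{proof}

\end{document}
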